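# A Short Proof that Upward Point Set Embeddability for Convex Point Sets is in $P$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Mchedlidze and Symvonis showed that one can test in polynomial time whether a connected $n$-vertex digraph has an upward planar straight-line embedding into a given convex point set of size $n$. In this paper, we give a short proof of their theorem. It treats trees and outerplanar digraphs together, and it needs only a subset sum computation at each cut vertex and a greedy pass over each block. The algorithm runs in $O(n^5)$ time. We also show that connectivity, which the original proof assumes tacitly, cannot be dropped unless $\mathcal{P}=\mathcal{NP}$.

## 1 Introduction

An *upward straight-line embedding* (*UPSE*) of a digraph $G$ into a point set $S$ places the vertices of $G$ on distinct points of $S$ so that the edges, drawn as segments, do not cross and every edge has its head above its tail. *Upward point set embeddability* asks whether such a placement exists. Throughout, $S$ has as many points as $G$ has vertices.

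Binucci *et al.* [2] showed that some directed trees have no UPSE into some convex point sets. For general point sets, Geyer *et al.* [5] proved the decision problem $\mathcal{NP}$-complete, and Alegría *et al.* [1] proved that it remains so for trees. For convex point sets, Kaufmann, Mchedlidze and Symvonis [6] gave an $O(n^6)$ algorithm for trees and a polynomial one for outerplanar digraphs. They decompose the digraph along a path from the lowest to the highest vertex, and they order the subtrees at each path vertex by an exchange argument. To pass from trees to outerplanar digraphs, they analyze one-sided and two-sided blocks, apply a characterization from [2] of the digraphs that embed into one-sided point sets, and simulate subgraphs by auxiliary trees.

Recently, Depian *et al.* [3] studied embeddings of undirected graphs into convex point sets in which each vertex has a list of admissible points. Their dynamic program runs over the blocks and cut vertices and places each subgraph within an interval of points. Unless the order of the blocks around a cut vertex is prescribed, it tries all orders, and so it takes time exponential in the degree.

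We use a recursion of the same kind, and we show that for upward embeddings almost nothing needs to be ordered. Suppose that a vertex $w$ is placed on a point $p$. Every other point lies on the left or the right side of $S$, and above or below $p$; this defines four *quadrants*. At most two of the pieces attached to $w$ meet more than one quadrant, and we can guess them. Every other piece can be moved freely, as long as it stays within a quadrant and on its side of the horizontal line through $p$. Only the sizes of these pieces matter, so what remains is subset sum with numbers at most $n$. The path decomposition, the exchange argument, the classification of blocks, the characterization from [2] and the reduction to trees all become unnecessary.

The main theorem of [6] (Theorem 5 in the arXiv version) is worded for arbitrary digraphs, but its proof takes $G$ to be connected; see, e.g., the proof of Lemma 10 there. We prove the theorem for all connected digraphs. We also show that the problem is $\mathcal{NP}$-complete for disconnected ones, so the literal wording would imply $\mathcal{P}=\mathcal{NP}$.

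In Section 2, we fix the notation. In Section 3, we solve the restricted problem that arises at a single vertex. In Section 4, we handle blocks and complete the proof. Section 5, which that proof does not use, treats disconnected digraphs.

## 2 Notation - Preliminaries

**Point sets.** Let $S$ be a *convex point set* of size $n$, that is, the vertex set of a convex $n$-gon. As in [6], its points have distinct $y$-coordinates. We name them $1,\dots,n$ in clockwise order, starting at the lowest one. If $t$ is the highest point, then the heights increase along the *left side* $L=\{1,\dots,t\}$ and decrease along the *right side* $R=\{t+1,\dots,n\}$.

The words *before*, *after* and *between* refer to this numbering, while *above* and *below* refer to heights. An *interval* is a set of consecutive numbers, without wrap-around. Two disjoint sets of points *alternate* if there are points $a<b<a'<b'$ with $a,a'$ in one set and $b,b'$ in the other. Two segments cross exactly when their pairs of endpoints alternate. In particular, crossings depend only on the cyclic order of the vertices, up to reversal.

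**Digraphs.** Connectivity, outerplanarity and blocks refer to the underlying simple undirected graph. A *block* is a maximal biconnected subgraph or a bridge. We write $G[X]$ for the subgraph induced by $X$. Until Section 5, $G$ is connected. We may assume that it is acyclic and outerplanar, since otherwise it has no UPSE into $S$.

A *branch at* a vertex $v$ is the vertex set $C$ of a component of $G-v$; the vertex $v$ is regarded as part of the description of the branch. Each branch at $v$ contains a neighbor of $v$ in a fixed spanning tree, so $G$ has fewer than $2n$ branches in total.

Let $J$ be an interval of $|C|$ points and let $p\notin J$. We say that $C$ *fits* $(J,p)$ if $G[C\cup\{v\}]$ has an UPSE into $J\cup\{p\}$ with $v$ on $p$. Our algorithm fills in the *table* of each branch, which records which of these $O(n^2)$ pairs it fits.

### 2.1 Some known results on outerplanar drawings

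In an outerplanar graph, every block with at least three vertices has a Hamiltonian cycle along which the endpoints of no two edges alternate. We call it the *outer cycle* of the block. Outerplanarity can be tested, and the outer cycles found, in linear time (see, e.g., [7]).

The following standard fact is used for trees in [2,6].

**Lemma 1.** *In a crossing-free straight-line drawing on points of $S$, two vertex-disjoint connected subgraphs do not alternate.*

*Proof.* Suppose that $a<b<a'<b'$ witness an alternation. A path from $a$ to $a'$ in one subgraph separates $b$ from $b'$ within the convex hull of $S$. Hence it crosses a path from $b$ to $b'$ in the other subgraph. □

## 3 A restricted UPSE problem at a single vertex

In this section, we arrange branches around their common vertex, assuming that their tables are known. This problem takes the place of the restricted problem of [6].

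**Definition 1.** *Let $F$ be a possibly empty set of branches at a vertex $w$, and let $V(F)$ consist of $w$ and the vertices of these branches. Let $I$ be an interval of $|V(F)|$ points and let $p\in I$. A* tiling *of $(I,p)$ is a partition of $I\setminus\{p\}$ into intervals $J_C$, $C\in F$, called* tiles, *such that each $C$ fits $(J_C,p)$. We denote by $\mathcal{L}(F,I)$ the set of points $p\in I$ for which a tiling exists.*

**Observation 1.** *If $p\in\mathcal{L}(F,I)$, then $G[V(F)]$ has an UPSE into $I$ with $w$ on $p$ in which no edge has one endpoint before $p$ and the other after $p$.*

*Proof.* Take the union of the embeddings of the branches. An edge that avoids $w$ has both endpoints in one tile. That tile contains neither $p$ nor a vertex of another branch, so the edge does not pass over $p$ and crosses no edge of another branch. Two edges incident to $w$ do not cross either. □

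The *quadrants* of a point $p$ are the following four possibly empty intervals:

$$
\begin{aligned}
Q_1&=\{q\in L \mid q \text{ is below } p\}, &\qquad Q_2&=\{q\in L \mid q \text{ is above } p\},\\
Q_3&=\{q\in R \mid q \text{ is above } p\}, &\qquad Q_4&=\{q\in R \mid q \text{ is below } p\}.
\end{aligned}
$$

A pair $(J,p)$ is *high* if $J\subseteq Q_2$ or $J\subseteq Q_3$, and *low* if $J\subseteq Q_1$ or $J\subseteq Q_4$. A branch is *high* (resp., *low*) if it fits some high (resp., low) pair. No branch at $w$ is both, because an edge joins it to $w$ and this edge must point upward.

**Lemma 2.** *A high (resp., low) branch $C$ fits every high (resp., low) pair $(J,p)$ with $|J|=|C|$.*

*Proof.* In a high pair, the heights are monotone along $J$, and $p$ is below all of $J$. Listing $J\cup\{p\}$ by height therefore gives its clockwise or its counterclockwise order, starting at $p$. Move an embedding from one high pair to another by sending the $i$-th lowest point to the $i$-th lowest point. This preserves the order of the heights and, up to reversal, the cyclic order, so the result is again an UPSE. Low pairs are symmetric. □

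**Lemma 3.** *Given the tables of the branches in $F$, the sets $\mathcal{L}(F,I)$ for all intervals $I$ of $|V(F)|$ points can be computed in $O(n^4)$ total time.*

*Proof.* From the tables we read off which branches are high and which are low. Fix $I$ and $p\in I$. The points of $S$ appear in the order

$$Q_1,\ p,\ Q_2,\ Q_3,\ Q_4 \qquad\text{or}\qquad Q_1,\ Q_2,\ Q_3,\ p,\ Q_4 .$$

Hence at most two pairs $\{i,i+1\}\subseteq S\setminus\{p\}$ have their points in different quadrants. Call a tile *special* if it contains such a pair. A tiling has at most two special tiles, and each of its other tiles lies in a single quadrant.

We try all choices of the special tiles and their branches. A branch $C$ can cover a given pair in at most $|C|-1$ ways, so there are $O(n^2)$ choices. We keep a choice if its tiles are disjoint, lie in $I\setminus\{p\}$, and belong to distinct branches that fit them.

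A special tile meets each quadrant in a prefix or a suffix, if at all. Thus the points of $I\cap Q_j$ that remain uncovered form an interval; let $f_j$ be its size. We claim that the choice extends to a tiling with no further special tiles if and only if the following holds.

> $(\ast)$ Every remaining branch is high or low. The high ones can be split into two groups with $f_2$ and $f_3$ vertices in total, and the low ones into two groups with $f_1$ and $f_4$ vertices in total.

Given such a tiling, we obtain $(\ast)$ by grouping the branches by quadrant. Conversely, given the groups, we lay out each of them, in any order, along the uncovered interval of its quadrant. By Lemma 2, every branch fits its tile.

The set of remaining branches is $F$ minus at most two members, so there are only $O(n^2)$ such sets over all $I$ and $p$. For each of them, we check in advance that every member is high or low. We also compute the total and all subset sums of the sizes of its high members, and likewise for its low members. This takes $O(n^2)$ time per set by the textbook method: start with $\Sigma=\{0\}$ and, for each branch $C$, replace $\Sigma$ by $\Sigma\cup(\Sigma+|C|)$. After that, $(\ast)$ is tested in constant time. There are $O(n^2)$ pairs $(I,p)$ with $O(n^2)$ choices each, and the bound follows. □

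## 4 The testing algorithm for connected digraphs

It remains to compute the table of a branch $C$ at a vertex $v$. As $C$ is connected, any two edges between $v$ and $C$ lie on a common cycle, so all these edges belong to one block $B$. Let $v=w_0,w_1,\dots,w_k$ be the vertices of $B$ along its outer cycle, with $k=1$ if $B$ is a bridge. For $1\le i\le k$, let $F_i$ be the set of branches at $w_i$ that do not contain $v$.

By the maximality of $B$, every component of $G-V(B)$ has exactly one neighbor in $B$. Hence the sets $V(F_1),\dots,V(F_k)$ partition $C$, and $G[C\cup\{v\}]$ is the union of $B$ and the graphs $G[V(F_i)]$.

A *split* of an interval $J$ of $|C|$ points is a partition into intervals $I_1,\dots,I_k$, with $|I_i|=|V(F_i)|$, that appear in this order or in the reverse order. There are at most two splits of $J$.

**Lemma 4.** *Branch $C$ fits $(J,p)$ if and only if there are a split of $J$ and points $q_i\in\mathcal{L}(F_i,I_i)$, $1\le i\le k$, such that placing $v$ on $p$ and each $w_i$ on $q_i$ makes all edges of $B$ upward. Given the sets $\mathcal{L}(F_i,\cdot)$, this can be tested in $O(n)$ time.*

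*Proof.* Consider an UPSE of $H=G[C\cup\{v\}]$ with $C$ on $J$ and $v$ on $p$. Let $A$ be a set $V(F_i)$ or a branch in some $F_i$. Both $H[A]$ and $H-A$ are connected, and the latter contains $v$, which lies before or after all of $J$. By Lemma 1, no other vertex lies between two vertices of $A$, so $A$ occupies an interval. Thus $V(F_i)$ occupies an interval $I_i$, and the branches in $F_i$ give a tiling of $(I_i,q_i)$, where $q_i$ is the point of $w_i$.

If $k\ge2$, apply Lemma 1 to an edge of the outer cycle and the path formed by the other vertices of that cycle. It shows that the endpoints of the edge are cyclically consecutive among the vertices of $B$. Since $p\notin J$, the vertices $w_1,\dots,w_k$ appear along $J$ in this order or in the reverse order. Hence $I_1,\dots,I_k$ is a split.

Conversely, given the split and the points $q_i$, draw each $G[V(F_i)]$ on $I_i$ by Observation 1 and add the edges of $B$. All edges are upward. The edges of $B$ do not cross each other, since its vertices appear in the order of the outer cycle. Let $e$ be an edge of $G[V(F_i)]$. All points strictly between its endpoints belong to $I_i\setminus\{q_i\}$, and no edge outside $G[V(F_i)]$ has an endpoint there. So $e$ is not crossed, and $C$ fits $(J,p)$.

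For each split, we find the points greedily. The candidates for $w_i$ are the points of $\mathcal{L}(F_i,I_i)$, and the only candidate for $v$ is $p$. Process the vertices of $B$ in topological order, and give each one its lowest candidate that is above the points of all its in-neighbors in $B$. If a valid placement exists, then by induction each vertex receives a point no higher than in that placement, so the procedure does not get stuck. It takes $O(n)$ time, since there are at most $n$ candidates in total and $B$ has $O(n)$ edges. □

Algorithm 1 applies Lemmas 3 and 4 in order of increasing size. We write $F_w$ for the set of all branches at $w$.

---

**Algorithm 1:** CONVEX-UPSE$(G,S)$

**input:** A connected acyclic outerplanar digraph $G$ and a convex point set $S$, both of size $n$.
**output:** Whether $G$ has an UPSE into $S$.

1. **For** $s=1,\dots,n$:
   - (a) **For each** vertex $w$ and each $F\subseteq F_w$ with $|F_w\setminus F|\le1$ and $|V(F)|=s$, compute all sets $\mathcal{L}(F,I)$ by Lemma 3.
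   - (b) **For each** branch with $s$ vertices, compute its table by Lemma 4.
2. **Return** "YES" if $1\in\mathcal{L}(F_w,S)$ for some vertex $w$, and "NO" otherwise.

---

**Theorem 1.** *Given a connected $n$-vertex digraph $G$ and a convex point set $S$ of size $n$, one can construct an UPSE of $G$ into $S$, or report that none exists, in $O(n^5)$ time.*

*Proof.* We reject $G$ if it is not acyclic or not outerplanar, and otherwise run Algorithm 1. Step (a) uses only tables of branches with fewer than $s$ vertices. Step (b) uses only sets $F_i$ that omit one branch at $w_i$ and have $|V(F_i)|\le s$. So every value is available when it is needed.

If $1\in\mathcal{L}(F_w,S)$, then $G$ has an UPSE by Observation 1. Conversely, take an UPSE of $G$ and let $w$ be the vertex on point $1$. For each branch $C$ at $w$, the graph $G-C$ is connected and contains $w$, so $C$ occupies an interval by Lemma 1. These intervals form a tiling of $(S,1)$, and hence $1\in\mathcal{L}(F_w,S)$.

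In total, step (a) handles fewer than $3n$ sets $F$, in $O(n^4)$ time each. Step (b) handles fewer than $2n$ branches, in $O(n^3)$ time each. To construct the embedding, we record the choices behind each positive entry and each subset sum, and trace them back. □

## 5 Disconnected digraphs

We close by showing that the connectivity assumption is necessary.

**Theorem 2.** *Upward point set embeddability for convex point sets is $\mathcal{NP}$-complete if the digraph may be disconnected.*

*Proof.* Membership in $\mathcal{NP}$ is clear. We reduce from 3-Partition, which is $\mathcal{NP}$-complete even when the numbers are written in unary [4]. We are given integers $a_1,\dots,a_{3m}$ with sum $m\beta$ and $\beta/4<a_j<\beta/2$, and we ask whether they can be divided into $m$ groups of sum $\beta$.

The digraph $G$ is the disjoint union of $3m$ directed paths, with $a_1,\dots,a_{3m}$ vertices, and a *frame*. The frame has vertices $z_0,\dots,z_{4m+2}$ and all edges $(z_i,z_{i+1})$ and $(z_i,z_{i+2})$. Thus $n=m\beta+4m+3$.

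The set $S$ consists of clusters $K_0,\dots,K_{4m+2}$, each entirely below the next. The $m$ clusters with $i\equiv3 \pmod 4$ are *large* and have $\beta+1$ points each. The others are single points. For $0\le h<n$, the point at height $h$ has $x$-coordinate $\pm h(n-1-h)$, with the minus sign in odd clusters and the plus sign in even ones. This set is convex, and its clockwise order is

$$K_0,\ K_1,\ K_3,\ \dots,\ K_{4m+1},\ K_{4m+2},\ K_{4m},\ \dots,\ K_2 .$$

Given a solution of 3-Partition, put each $z_i$ on the lowest point of $K_i$. This draws the frame upward, as a zigzag triangulation of a convex polygon. The $\beta$ free points of each large cluster are consecutive. We draw the paths of one group upward on them, one after the other, along the boundary of the convex hull. The result is an UPSE.

Conversely, consider an UPSE of $G$. The heights of $z_0,\dots,z_{4m+2}$ increase. Suppose that $z_i$ and $z_{i+1}$ lie in the same cluster, where $1\le i\le4m$. On one side of their segment, all points of $S$ are above $z_i$ and below $z_{i+1}$. So $z_{i-1}$ and $z_{i+2}$ both lie on the other side, and $z_iz_{i+1}$ is a side of the convex quadrilateral on these four vertices. Both diagonals of this quadrilateral are then edges of the frame, and they cross, a contradiction.

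Hence $z_1,\dots,z_{4m+1}$ lie in distinct clusters, in increasing order. None of them is on the lowest or the highest point, so $z_i\in K_i$ for $1\le i\le 4m+1$. Since $K_1$ and $K_{4m+1}$ are single points, also $z_0\in K_0$ and $z_{4m+2}\in K_{4m+2}$. This leaves exactly $\beta$ points in each large cluster for the paths.

A path that met two large clusters $K_i$ and $K_j$, $i<j$, would alternate with the frame vertices $z_0$ and $z_{i+2}$, contrary to Lemma 1. So each path lies in a single large cluster, and the clusters divide the numbers into $m$ groups of sum $\beta$. □
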